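\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\coker}{\operatorname{coker}}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\title[Bass' question for $K_1$ and the Segre cubic]
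{Bass' question for $K_1$ of affine varieties and the Segre cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bass asked whether $K_n(R)=K_n(R[t])$ implies $K_n(R)=K_n(R[s,t])$.
We show that for $n=1$ the answer is negative among finitely generated
commutative algebras, and even among normal hypersurfaces: the affine cone
over the Segre cubic threefold over $\Q$ is a counterexample. We compute
$NK_1$ and $NK_0$ of the cone over any nodal hypersurface in $\PP^4$ from
its Milnor algebra. For the Segre cubic, the Lefschetz property of a
monomial complete intersection forces $NK_1$ to vanish. We also construct,
over every field of finite transcendence degree over $\Q$, affine varieties
whose $K_1$ is unchanged by exactly a prescribed number of polynomial
variables.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and the main theorem}

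\subsection{The Nil groups and Bass' question}

This paper shows that one polynomial variable does not suffice to test
homotopy invariance of $K_1$ on an affine variety. The first example is a
cubic hypersurface in five variables. A second construction shows that no
fixed number of variables suffices.

\begin{definition}
For a ring $R$ and an integer $n$, put
\[
 NK_n(R)=\ker\bigl(K_n(R[t])\xrightarrow{\ t=0\ }K_n(R)\bigr).
\]
Applying the same construction to the functor $NK_n$ defines $N^2K_n(R)$.
\end{definition}

Evaluation at zero is split, so that
\[
 K_n(R[s,t])\simeq K_n(R)\oplus NK_n(R)^{\oplus2}\oplus N^2K_n(R).
\]
Bass \cite[Question $(\mathrm{VI})_n$]{Bass} asked whether
\begin{equation}\label{eq:bass}
 NK_n(R)=0\quad\Longrightarrow\quad N^2K_n(R)=0.
\end{equation}
We consider $n=1$, where the question concerns invertible matrices modulo
elementary ones. Our rings are commutative and finitely generated over a
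field of characteristic zero.

\subsection{The counterexamples}

\begin{thmintro}\label{thm:main}
The ring
\begin{equation}\label{eq:segre}
 R=\Q[x_1,\ldots,x_6]/(x_1+\cdots+x_6,\ x_1^3+\cdots+x_6^3)
\end{equation}
is a normal domain of dimension four, and:
\begin{enumerate}
\item $K_1(R[t])=K_1(R)=\Q^\times$;
\item $K_1(R[s,t])\simeq\Q^\times\oplus st\,\Q[s,t]$;
\item $NK_0(R)\simeq t\,\Q[t]$.
\end{enumerate}
Thus $NK_1(R)=0$, whereas $N^2K_1(R)\ne0$ and $NK_0(R)\neq0$.
\end{thmintro}

Every matrix of determinant one over $R[t]$ is therefore stably a product
of elementary matrices, and this fails over $R[s,t]$. The projective
threefold defined by \eqref{eq:segre} is the \emph{Segre cubic}. We obtain
Theorem~\ref{thm:main} from a formula valid for all nodal threefolds in
$\PP^4$.

\begin{notation}\label{not:nodal}
Let $P=\Q[x_1,\ldots,x_5]$, and let $f\in P$ be homogeneous of degree
$d\geq2$. Assume that the singular points of $Y=V(f)\subset\PP^4_\C$, if
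there are any, are nodes (ordinary double points). Put
\[
 R_f=P/(f),\qquad J=(f_{x_1},\ldots,f_{x_5}),\qquad M=P/J.
\]
Let $I$ be the saturation of $J$ with respect to $(x_1,\ldots,x_5)$, and set
\begin{equation}\label{eq:ab}
 a(f)=\sum_{i\geq2d-4}\dim_\Q(I/J)_i,\qquad
 b(f)=\sum_{i\leq2d-6}\dim_\Q M_i.
\end{equation}
\end{notation}

\begin{thmintro}\label{thm:nodal}
For $f$ as in Notation~\ref{not:nodal}:
\begin{enumerate}
\item $NK_1(R_f)\simeq(t\,\Q[t])^{\oplus a(f)}$;
\item $NK_0(R_f)\simeq(t\,\Q[t])^{\oplus b(f)}$;
\item if $d\geq3$, then $NK_1(R_f)=0$ if and only if $Y$ is projectively
equivalent to the Segre cubic.
\end{enumerate}
\end{thmintro}

Unions of linear subspaces give examples with more variables and over
larger fields.

\begin{thmintro}\label{thm:variables}
Let $F$ be a field of finite transcendence degree over $\Q$, and let
$r\geq1$. There is a finite union of linear subspaces of an affine space
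over $F$ whose reduced coordinate ring $R$ satisfies
\[
 K_1(R)=K_1(R[t_1,\ldots,t_r])\subsetneq K_1(R[t_1,\ldots,t_{r+1}]).
\]
\end{thmintro}

\begin{remark}
The implication \eqref{eq:bass} holds for algebras of finite type over a
field of infinite transcendence degree over $\Q$ \cite{CHWW}. Hence, for a
field $F$ of characteristic zero, Bass' question for $K_1$ has a positive
answer for all finitely generated commutative $F$-algebras exactly when
$F$ has infinite transcendence degree. We make no claim about degrees
$n\geq2$ or about positive characteristic.
\end{remark}

\subsection{Relation to earlier work}

The analogue of \eqref{eq:bass} for the Picard group follows from
Traverso's theorem \cite{Traverso}. Vorst \cite{Vorst} proved that
invariance of $K_n$ under all polynomial extensions implies the same for
$K_{n-1}$. Theorem~\ref{thm:main} shows that, for $n=1$, his hypothesis
cannot be reduced to one variable.

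Corti\~nas, Haesemeyer, Walker, and Weibel \cite{CHWW} describe the Nil
groups of a commutative $\Q$-algebra through Hochschild homology and the
cdh cohomology of differential forms. Their description is the only
substantial input from $K$-theory used here. In \cite{CHWWneg} they apply
it, together with work of Wahl on Du Bois invariants, to disprove
\eqref{eq:bass} for $n=0$ with the surface $z^2+y^3+x^{10}+x^7y=0$ over
$\Q$. Karoubi's suspension raises the degree of such an example, but it
destroys both commutativity and the noetherian property. We know of no
earlier commutative noetherian counterexample in a positive degree.

The same four authors compute the $K$-theory of cones over smooth
projective varieties in \cite{CHWWcones}. Popa--Shen \cite{PopaShen}
treat Du Bois complexes of cones over singular varieties and their
consequences for $K$-groups; Lemma~\ref{lem:cone} below is a form of their
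cone formula. Shen \cite{Shen} relates $K$-regularity to higher Du Bois
singularities. The link between $I/J$ and the cohomology of vector fields
is studied by Sernesi \cite{Sernesi}.

To see that $I=J$ for the Segre cubic, we compare a multiplication map on
a filtered algebra with its associated graded map, whose rank is given by
Stanley's Lefschetz theorem \cite{Stanley}. Hu--Yau--Yu--Zuo
\cite[\S3]{HYYZ} use a comparison of this kind to compute Tjurina numbers.

Mayer--Vietoris calculations for unions of linear spaces go back to
Dayton--Weibel \cite{DaytonWeibel}. When the underlying complex is a
closed surface, the arrangements of Section~\ref{sec:arrangements} are
cones over graph curves in the sense of Bayer--Eisenbud
\cite{BayerEisenbud}. The surjectivity that we need on one-forms then
resembles that of the Gaussian map, studied for graph curves by
Ciliberto--Harris--Miranda \cite{CHM}.

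\subsection{Structure and proof strategy}

For $n\leq1$, the group $NK_n(R)$ is determined by a vector space $T_n(R)$
built from the Du Bois cohomology groups $H^q(\DB^p)$ with $p-q=n$. A new
variable $s$ contributes the form $ds$, which carries $T_0(R)$ into
$T_1(R[s])$. We therefore need a ring with $T_1=0$ and $T_0\neq0$.
Section~\ref{sec:nil} makes this reduction and recalls the cone formula.

Section~\ref{sec:nodal} computes both spaces for a nodal threefold. The
space $T_0$ is dual to the low-degree part of the Milnor algebra, so it is
nonzero as soon as $d\geq3$. The space $T_1$ only sees the elements of the
Milnor algebra that vanish at the nodes. Section~\ref{sec:segre} shows
that the Segre cubic has no such nonzero elements, and
Section~\ref{sec:proof} assembles the first two theorems.

For Theorem~\ref{thm:variables}, we cut each coordinate subspace of a
Stanley--Reisner scheme by a hyperplane, and glue the equations by a rank
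one local system. The spaces $T_n$ become twisted cohomology groups of the
simplicial complex, which we can place in the required degrees.

\section{Nil groups and Du Bois cohomology}\label{sec:nil}

\subsection{The Nil groups in degrees at most one}

For a scheme $X$ of finite type over $\Q$, write $H^q(X,\DB^p)$ for the
cdh cohomology group $H^q_{\mathrm{cdh}}(X,\Omega^p)$. We use the following
standard facts \cite{CHW,GNPP,HuberJorder}. For smooth $X$, this is the
usual group $H^q(X,\Omega_X^p)$. These groups satisfy Mayer--Vietoris for
abstract blow-ups, including finite closed covers. After tensoring with
$\C$, they become the hypercohomology groups of the Du Bois complexes
$\DB^p_{X_\C}$. The latter are computed by hyperresolutions and are
compatible with \'etale pullback.

We also need the vanishing theorem of Guill\'en, Navarro Aznar, Puerta,
and Steenbrink \cite[Theorem~7.29]{PetersSteenbrink}. For a complex
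projective variety $Y$ with ample line bundle $\OO_Y(1)$, it states that
\begin{equation}\label{eq:vanishing}
 H^q(Y,\DB_Y^p(w))=0\qquad(p+q>\dim Y,\ w\geq1).
\end{equation}

\begin{definition}
Let $R$ be a reduced finitely generated $\Q$-algebra, and put
$X=\Spec R$. For $p\geq0$ and $q\geq1$, define
\[
 C^{p,0}(R)=\coker\bigl(\Omega_R^p\to H^0(X,\DB^p)\bigr),\qquad
 C^{p,q}(R)=H^q(X,\DB^p).
\]
For $n\leq1$, put
\begin{equation}\label{eq:T}
 T_n(R)=\bigoplus_{p-q=n}C^{p,q}(R).
\end{equation}
\end{definition}

\begin{theorem}[{\cite[Theorem~0.1]{CHWW}}]\label{thm:chww}
For such rings $R$ and $n\leq1$, there is a natural isomorphism
$NK_n(R)\simeq T_n(R)\otimes_\Q t\,\Q[t]$.
\end{theorem}

The general statement in \cite{CHWW} has further summands coming from
Hochschild homology. For $n\leq1$, the only one is the nilradical in
degree one, which is zero here.

\subsection{Adding variables}

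The next lemma is a case of the K\"unneth formulas of \cite{CHWW}.

\begin{lemma}\label{lem:variables}
Let $R$ be a reduced finitely generated $\Q$-algebra, and let $F$ be a
field of transcendence degree $e<\infty$ over $\Q$. Put $R_F=R\otimes_\Q F$.
Then:
\begin{enumerate}
\item for $B=F[t_1,\ldots,t_i]$,
\begin{equation}\label{eq:kunneth}
 NK_1(R\otimes_\Q B)\simeq
 \bigoplus_{j\geq0}T_{1-j}(R)\otimes_\Q\Omega^j_{B/\Q}\otimes_\Q t\,\Q[t];
\end{equation}
\item for $r\geq1$, we have $K_1(R_F)=K_1(R_F[t_1,\ldots,t_r])$ if and
only if $T_n(R)=0$ for $2-e-r\leq n\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(i).}
First let $B$ be a smooth $\Q$-algebra of finite type. The product map
\[
 \bigoplus_jH^q(X,\DB^{p-j})\otimes_\Q\Omega_B^j
 \longrightarrow H^q(X\times\Spec B,\DB^p)
\]
is an isomorphism for smooth $X$. Both sides satisfy Mayer--Vietoris in
$X$, so resolution and induction on dimension give the same for every
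$X$. K\"ahler forms have a compatible decomposition. Hence
\[
 C^{p,q}(R\otimes B)\simeq\bigoplus_jC^{p-j,q}(R)\otimes\Omega_B^j,
\]
and Theorem~\ref{thm:chww} gives \eqref{eq:kunneth}, naturally in $B$.
The ring $F[t_1,\ldots,t_i]$ is a filtered union of such algebras, and both
sides of \eqref{eq:kunneth} commute with filtered colimits.

\emph{(ii).}
The quotient $K_1(R_F[t_1,\ldots,t_r])/K_1(R_F)$ is the direct sum of the
groups \eqref{eq:kunneth} for $0\leq i\leq r-1$. The module
$\Omega^j_{B/\Q}$ is nonzero exactly when $0\leq j\leq e+i$.
\end{proof}

\subsection{The cone formula}

\begin{lemma}\label{lem:cone}
Let $Y$ be a complex projective variety with a given projective embedding,
and let $X$ be its affine cone. For $(p,q)\ne(0,0)$,
\begin{equation}\label{eq:cone}
 H^q(X,\DB_X^p)\simeq\bigoplus_{w\geq1}
 \Bigl(H^q(Y,\DB_Y^p(w))\oplus H^q(Y,\DB_Y^{p-1}(w))\Bigr).
\end{equation}
For $(p,q)=(0,0)$, the constants form one further summand. The map from
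right to left is induced by $(\alpha,\beta)\mapsto\alpha+d\beta$.
\end{lemma}
\begin{proof}
Let $L$ be the total space of $\OO_Y(-1)$. The map $L\to X$ is an abstract
blow-up that contracts the zero section $Y$ to the vertex.

For a smooth $Z$ mapping to $Y$, let $\pi:L\times_YZ\to Z$ be the
projection. Scaling the fibers grades $\pi_*\Omega^p$ by weights $w\geq0$.
The part of weight zero is $\Omega_Z^p$, and restriction to the zero
section is the projection onto it. In a local fiber coordinate $y$, a form
of weight $w\geq1$ is
\[
 y^w\alpha+y^{w-1}dy\wedge\beta,
\]
with $\alpha$ and $\beta$ forms on $Z$. The forms $y^w\alpha$ make up
$\Omega_Z^p(w)$. Since
$d(y^w\beta)=wy^{w-1}dy\wedge\beta+y^wd\beta$, the part of weight $w$ is
\[
 \Omega_Z^p(w)\oplus d\bigl(\Omega_Z^{p-1}(w)\bigr)
 \simeq\Omega_Z^p(w)\oplus\Omega_Z^{p-1}(w)
\]
as a sheaf of vector spaces. This splitting is natural in $Z$.

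Apply it to a hyperresolution of $Y$, whose pullback computes $\DB_L^p$.
We find that $H^q(L,\DB_L^p)\to H^q(Y,\DB_Y^p)$ is surjective, with kernel
the right side of \eqref{eq:cone}. The Mayer--Vietoris sequence of
$L\to X$ finishes the proof.
\end{proof}

\section{Nodal threefolds and the Milnor algebra}\label{sec:nodal}

In this section we extend scalars to $\C$, without changing notation.

\subsection{Forms at a node}

Write $\Theta_Y$ for the dual of $\Omega_Y^1$. The following description
is well known; we include the calculation.

\begin{lemma}\label{lem:node}
For $Y$ as in Notation~\ref{not:nodal},
\[
 \DB_Y^0\simeq\OO_Y,\qquad \DB_Y^1\simeq\Omega_Y^1,\qquad
 \DB_Y^2\simeq\Theta_Y(d-5).
\]
\end{lemma}
\begin{proof}
Let $j$ be the inclusion of the smooth locus. We show that
$\DB_Y^p\to j_*\Omega^p$ is well defined and an isomorphism for $p\leq2$.
This can be checked \'etale locally, so we work on the affine cone $Z$
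over the quadric $Q=\PP^1\times\PP^1$. We have
\[
 \Omega_Q^1(w)=\OO(w-2,w)\oplus\OO(w,w-2),\qquad
 \Omega_Q^2(w)=\OO(w-2,w-2).
\]
For $w\geq1$, these bundles and $\OO_Q(w)$ have no higher cohomology. By
Lemma~\ref{lem:cone}, each $\DB_Z^p$ is a sheaf. Its global sections are
the forms of positive weight on $Z\setminus\{0\}$, together with the
constants if $p=0$.

For $p=2$, the forms of weight $w$ on $Z\setminus\{0\}$ are the sections
of an extension of $\Omega_Q^1(w)$ by $\Omega_Q^2(w)$. There are none for
$w\leq0$, so $\DB_Z^2=j_*\Omega^2$.

The module $\Omega_Z^1$ has projective dimension one, hence depth two at
the vertex. Thus $\Omega_Z^p=j_*\Omega^p$ for $p=0,1$. The factorization
$\Omega_Z^p\to\DB_Z^p\subseteq j_*\Omega^p$ then shows that the three
sheaves agree.

Finally, $\omega_Y=\OO_Y(d-5)$. The reflexive sheaf
$\Theta_Y\otimes\omega_Y$ restricts to $\Omega^2$ on the smooth locus, so it
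equals $j_*\Omega^2$.
\end{proof}

\subsection{Twisted cohomology of forms}

\begin{lemma}\label{lem:twisted}
For every $w\geq1$:
\begin{enumerate}
\item $H^1(Y,\Omega_Y^1(w))=0$, and each section of $\Omega_Y^1(w)$ comes
from $\Omega^1_{R_f}$;
\item $H^1(Y,\DB_Y^2(w))\simeq(I/J)_{2d-5+w}$;
\item $H^2(Y,\Omega_Y^1(w))$ is dual to $M_{2d-5-w}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every integer $i$, we have $H^0(\OO_Y(i))=(R_f)_i$ and
$H^1(\OO_Y(i))=H^2(\OO_Y(i))=0$. Put $E=\Omega^1_{\PP^4}|_Y$. The Euler and
conormal sequences are
\begin{gather}
 0\longrightarrow E\longrightarrow\OO_Y(-1)^{\oplus5}
   \longrightarrow\OO_Y\longrightarrow0,\label{eq:euler}\\
 0\longrightarrow\OO_Y(-d)\xrightarrow{\ df\ }E
   \longrightarrow\Omega_Y^1\longrightarrow0.\label{eq:conormal}
\end{gather}

\emph{(i).}
The map $(R_f)_{w-1}^{\oplus5}\to(R_f)_w$ is onto. By \eqref{eq:euler},
$H^1(E(w))=0$, and the sections of $E(w)$ are forms $\sum a_i\,dx_i$ with
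$a_i\in(R_f)_{w-1}$. Both assertions now follow from \eqref{eq:conormal}.

\emph{(ii).}
Dualizing \eqref{eq:euler} shows that $H^1(E^\vee(i))=0$ for every $i$, and
that $(R_f)_{i+1}^{\oplus5}$ surjects onto $H^0(E^\vee(i))$. Consequently
the image of
\begin{equation}\label{eq:df}
 df:H^0(E^\vee(i))\longrightarrow(R_f)_{i+d}
\end{equation}
is $(J/(f))_{i+d}$; here $f\in J$ by Euler's identity. The dual of
\eqref{eq:conormal} gives
\[
 0\longrightarrow\Theta_Y\longrightarrow E^\vee
 \longrightarrow(J\OO_Y)(d)\longrightarrow0.
\]
The sections of $(J\OO_Y)(i+d)$ form $(I/(f))_{i+d}$. Therefore
$H^1(\Theta_Y(i))\simeq(I/J)_{i+d}$. Take $i=d-5+w$ and use
Lemma~\ref{lem:node}.

\emph{(iii).}
By Serre duality on the Gorenstein threefold $Y$, the dual of
$H^2(\Omega_Y^1(w))$ is $\operatorname{Ext}^1(\Omega_Y^1,\OO_Y(i))$ with
$i=d-5-w$. By \eqref{eq:conormal} and the vanishing of $H^1(E^\vee(i))$,
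this is the cokernel of \eqref{eq:df}, namely $M_{i+d}$.
\end{proof}

\subsection{The exact Nil groups of the cone}

\begin{proposition}\label{prop:nodal}
For $f$ as in Notation~\ref{not:nodal}:
\begin{enumerate}
\item $\dim T_1(R_f)=a(f)$;
\item $\dim T_0(R_f)=b(f)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $V^{p,q}=\bigoplus_{w\geq1}H^q(Y,\DB_Y^p(w))$. For $q\geq1$,
Lemma~\ref{lem:cone} reads
\[
 C^{p,q}=V^{p,q}\oplus V^{p-1,q}.
\]
By \eqref{eq:vanishing}, $V^{p,q}=0$ for $p+q\geq4$. Hence $C^{p,q}=0$ for
$q\geq1$ and $p+q\geq5$. Moreover, $V^{0,1}=V^{1,1}=0$ by
Lemmas~\ref{lem:node} and~\ref{lem:twisted}.

\emph{(i).}
Only $C^{1,0}$ and $C^{2,1}$ can contribute to $T_1$. An element of weight
$w$ in $H^0(\DB^1)$ of the cone is $\alpha+d\beta$, where $\alpha$ is a
section of $\Omega^1_Y(w)$ and $\beta\in(R_f)_w$. Both terms are K\"ahler
forms by Lemma~\ref{lem:twisted}(i), so $C^{1,0}=0$. What remains is
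\[
 C^{2,1}=V^{2,1}\simeq\bigoplus_{w\geq1}(I/J)_{2d-5+w}.
\]

\emph{(ii).}
We have $C^{0,0}=0$ because $H^0(\OO_Y(w))=(R_f)_w$, and
$C^{1,1}=V^{1,1}\oplus V^{0,1}=0$. Thus
\[
 T_0=C^{2,2}=V^{1,2}\simeq\bigoplus_{w\geq1}M_{2d-5-w}^{\,\vee}.
 \qedhere
\]
\end{proof}

\section{Saturation for the Segre cubic}\label{sec:segre}

\subsection{The Lefschetz corank}

Put $\ell=x_1+\cdots+x_6$ and
\[
 G=\Q[x_1,\ldots,x_6]/(x_1^2,\ldots,x_6^2).
\]
By Stanley's theorem \cite{Stanley}, every map $\ell:G_i\to G_{i+1}$ is
injective or surjective. The Hilbert function of $G$ is
$(1,6,15,20,15,6,1)$. That of $G/\ell G$ is therefore $(1,5,9,5)$, and
\begin{equation}\label{eq:corank}
 \dim_\Q G/\ell G=20.
\end{equation}

\subsection{Comparison with the sign vectors}

The algebra $G$ is the associated graded algebra of the ring of functions
on $\{\pm1\}^6$, filtered by degree. Multiplication by $\ell$ has the same
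corank on both algebras, and this gives the saturation.

\begin{proposition}\label{prop:segre}
Let $f$ be the restriction of $x_1^3+\cdots+x_6^3$ to the hyperplane
$\ell=0$. Then:
\begin{enumerate}
\item the Jacobian ideal of $f$ is saturated;
\item the singular points of $V(f)\subset\PP^4$ are ten nodes.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{(i).}
The derivations $\partial_{x_i}-\partial_{x_1}$ span the constant vector
fields on the hyperplane. Thus the Jacobian ideal is generated by the
differences $x_i^2-x_1^2$, and
\[
 M=A/\ell A,\qquad
 A=\Q[z,x_1,\ldots,x_6]/(x_1^2-z,\ldots,x_6^2-z),
\]
where $z$ has degree two. In particular, $M$ is a finitely generated
graded $\Q[z]$-module. Up to shifts of degree, we can write
\[
 M\simeq\Q[z]^{\oplus u}\oplus\bigoplus_{i=1}^{v}\Q[z]/(z^{e_i}),
 \qquad e_i\geq1.
\]
Since $A/zA=G$, equation \eqref{eq:corank} gives $u+v=20$.

The ring $A/(z-1)$ consists of the functions on $\{\pm1\}^6$. Its quotient
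$M/(z-1)$ consists of the functions on the sign vectors with sum zero.
Hence $u=\binom63=20$, and $v=0$. The element $z$ of positive degree is
therefore a nonzerodivisor on $M$, which proves (i).

\emph{(ii).}
The singular scheme of $V(f)$ is $\Proj M$. Since $M/zM$ has finite length,
$z$ vanishes nowhere on it, and $\Spec M/(z-1)$ is an \'etale double cover
of it. This cover consists of twenty reduced points. The singular scheme
thus consists of ten reduced points. Each has Tjurina number one and is
therefore a node.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The cone over the Segre cubic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:segre}, $R$ is a graded hypersurface ring of
dimension four with a singular locus of dimension one. It is a normal
domain by Serre's criterion.

The same proposition gives $a(f)=0$. Since $d=3$, we have
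$b(f)=\dim M_0=1$. By Proposition~\ref{prop:nodal},
\[
 T_1(R)=0,\qquad T_0(R)\simeq\Q.
\]
Theorem~\ref{thm:chww} now gives $NK_1(R)=0$ and assertion (iii).

Since $NK_1(R)=0$, evaluation at $t=0$ and evaluation at $t=1$ induce the
same map on $K_1(R[t])$. Compose them with the homomorphism $R\to R[t]$
given by $x_i\mapsto tx_i$. This shows that the identity of $K_1(R)$
factors through its direct summand $K_1(\Q)=\Q^\times$, and (i) follows.

Finally, \eqref{eq:kunneth} with $B=\Q[s]$ gives
\[
 NK_1(R[s])\simeq\Q[s]\,ds\otimes_\Q t\,\Q[t]\simeq st\,\Q[s,t].
\]
As $K_1(R[s,t])=K_1(R[s])\oplus NK_1(R[s])$, we obtain (ii).
\end{proof}

\subsection{Uniqueness among nodal threefolds}

\begin{proof}[Proof of Theorem~\ref{thm:nodal}]
\emph{(i), (ii).}
Combine Proposition~\ref{prop:nodal} with Theorem~\ref{thm:chww}.

\emph{(iii).}
The number $a(f)$ can be computed over $\C$, so one implication is
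Proposition~\ref{prop:segre}. For the other, let $\delta$ be the number of
nodes, and write
\[
 \sum_ih_iy^i=(1+y+\cdots+y^{d-2})^5.
\]
This is the Hilbert series of $M$ for a general form of degree $d$.
Semicontinuity gives $\dim M_i\geq h_i$, while $\dim(P/I)_i\leq\delta$
because $I$ is the ideal of the nodes. Hence
\begin{equation}\label{eq:lower}
 \dim(I/J)_i\geq h_i-\delta.
\end{equation}

Varchenko's bound \cite{Varchenko} says that $\delta$ is at most the number
of integer vectors $(u_1,\ldots,u_4)$ with $0<u_i<d$ and
$d+1<\sum u_i\leq2d$. Adjoining $u_5=2d+1-\sum u_i$ identifies this number
with $h_{2d-4}$.

The sequence $h_i$ increases strictly for $0\leq i\leq5(d-2)/2$. Indeed,
the product of two factors has symmetric coefficients that increase
strictly up to the middle. Multiplying a polynomial with coefficients
$c_i$ by a further factor gives successive differences $c_i-c_{i-d+1}$,
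so the property persists.

If $d\geq4$, then $2d-3\leq5(d-2)/2$, and so
$h_{2d-3}>h_{2d-4}\geq\delta$. By \eqref{eq:lower}, $a(f)>0$. If $d=3$ and
$a(f)=0$, then \eqref{eq:lower} gives $\delta\geq h_2=10$, so $\delta=10$.
By Segre's theorem, a cubic threefold with ten nodes is projectively
equivalent to the Segre cubic; see \cite{Dolgachev}.
\end{proof}

\section{A prescribed number of variables}\label{sec:arrangements}

\subsection{Arrangements defined by a local system}

Let $\Delta$ be a nonempty finite simplicial complex with vertex set $V$;
we count the empty set as a face. Let $\LL$ be a local system of
one-dimensional $\Q$-vector spaces on $\Delta$, and identify its stalk at
each vertex with $\Q$. For a face $\sigma$, let $\LL_\sigma$ be the space
of sections over the closed simplex. It is a line if $\sigma\ne\emptyset$,
and $\LL_\emptyset=0$.

Let $\A^\sigma\subset\A^V$ be the coordinate subspace indexed by $\sigma$.
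A section $a\in\LL_\sigma$ defines the linear form
$\ell_a=\sum_{v\in\sigma}a(v)x_v$ on $\A^\sigma$.

\begin{definition}
Put
\[
 L_\sigma=\{x\in\A^\sigma:\ell_a(x)=0\text{ for all }a\in\LL_\sigma\}.
\]
We denote by $R(\Delta,\LL)$ the reduced coordinate ring of
$\bigcup_{\sigma\in\Delta}L_\sigma$.
\end{definition}

For $\emptyset\neq\tau\subseteq\sigma$, the restriction
$\LL_\sigma\to\LL_\tau$ is an isomorphism, compatible with restriction of
linear forms. Hence $L_\sigma\cap L_\tau=L_{\sigma\cap\tau}$ for all faces
$\sigma,\tau$.

\subsection{The Du Bois cohomology of the arrangement}

\begin{proposition}\label{prop:arrangement}
Let $R=R(\Delta,\LL)$. For every $q\geq0$:
\begin{enumerate}
\item $C^{0,q}(R)\simeq H^{q+1}(\Delta,\LL)$;
\item for $p\geq1$,
\[
 C^{p,q}(R)\simeq H^{p+q}(\Delta,\LL^{\otimes p})
 \oplus H^{p+q+1}(\Delta,\LL^{\otimes(p+1)}).
\]
\end{enumerate}
\end{proposition}
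\begin{proof}
Number the maximal faces $\sigma_1,\ldots,\sigma_k$. A \emph{coefficient
system} $E$ consists of vector spaces $E(\sigma)$ for all faces, with
compatible maps $E(\sigma)\to E(\tau)$ for $\tau\subseteq\sigma$. Let
$H^*(E)$ be the cohomology of the \v Cech complex with terms
\[
 \bigoplus_{i_0<\cdots<i_m}E(\sigma_{i_0}\cap\cdots\cap\sigma_{i_m}),
\]
in which empty intersections are included. This complex is an exact
functor of $E$. All $L_\sigma$ are affine spaces, so Mayer--Vietoris gives
\begin{equation}\label{eq:cech}
 H^q(\Spec R,\DB^p)=H^q\bigl(\sigma\mapsto\Omega^p(L_\sigma)\bigr).
\end{equation}
Fix $p$. We resolve this system by systems that split into monomials.

\emph{Step 1. The monomial systems.}
For $j\geq0$, put
\[
 E_{i,j}(\sigma)=\Omega^i(\A^\sigma)\otimes\LL_\sigma^{\otimes j},
\]
where the zeroth tensor power is $\Q$, also for $\sigma=\emptyset$. This
system is a direct sum over the monomial forms $x^\alpha dx_H$ whose
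variables are indexed by a face $\tau$. The corresponding summand has
value $\LL_\sigma^{\otimes j}$ if $\sigma\supseteq\tau$, and zero otherwise.

If $j=0$ or $\tau\ne\emptyset$, the summand is constant on the faces
containing $\tau$. Its \v Cech complex is then the cochain complex of the
simplex whose vertices are the maximal faces containing $\tau$. Its
cohomology is one-dimensional and lies in degree zero. The only remaining
case is the form $1$, with $i=0$ and $j\geq1$. Here the complex computes
$H^*(\Delta,\LL^{\otimes j})$, since every nonempty intersection of maximal
faces is contractible. Thus, for $m>0$,
\begin{equation}\label{eq:rows}
 H^m(E_{i,j})=
 \begin{cases}
 H^m(\Delta,\LL^{\otimes j}),&i=0,\ j\geq1,\\
 0,&\text{otherwise}.
 \end{cases}
\end{equation}
The same splitting shows that $\Omega^p(\A^V)\to H^0(E_{p,0})$ is onto.
Give weight one to $x_v$, to $dx_v$, and to $\LL_\sigma$. The group
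\eqref{eq:rows} is then concentrated in weight $j$.

\emph{Step 2. A resolution.}
For $j\geq1$ and a generator $a$ of $\LL_\sigma$, consider the maps
\[
 \omega\otimes a^{\otimes j}\longmapsto
   d\ell_a\wedge\omega\otimes a^{\otimes(j-1)},\qquad
 \omega\otimes a^{\otimes j}\longmapsto
   \ell_a\,\omega\otimes a^{\otimes(j-1)}.
\]
They do not depend on $a$, they preserve weights, and they commute with
each other and with restriction to faces. They define a double complex
with terms $E_{p-c,\,b+c}$, where $0\leq b\leq1$ and $0\leq c\leq p$. Its
total complex $D_\bullet$ has
\[
 D_0=E_{p,0},\qquad D_j=E_{p-j,j}\oplus E_{p-j+1,j}\quad(1\leq j\leq p+1),
\]
with $E_{-1,j}=0$.

We claim that $D_\bullet(\sigma)$ resolves $\Omega^p(L_\sigma)$. For
$\sigma=\emptyset$, only $D_0$ remains, and the claim is clear. Otherwise,
take $\ell_a$ as one of the coordinates of $\A^\sigma$. Exterior
multiplication by $d\ell_a$ resolves the free module
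$\Omega^p/(d\ell_a\wedge\Omega^{p-1})$. Multiplication by $\ell_a$ is
injective on this module, with cokernel $\Omega^p(L_\sigma)$.

\emph{Step 3. The spectral sequence.}
By \eqref{eq:cech}, the resolution gives a spectral sequence that
preserves weights. Its first page has $H^m(D_j)$ in position $(-j,m)$, and
it converges to $H^{m-j}(\Spec R,\DB^p)$. By \eqref{eq:rows}, the rows
$m>0$ can only contain
\[
 H^m(\Delta,\LL^{\otimes p})\text{ for }j=p\geq1,\qquad
 H^m(\Delta,\LL^{\otimes(p+1)})\text{ for }j=p+1.
\]
These two columns have different weights, so no differential connects
their terms with $m>0$. Differentials never raise $m$, and the row $m=0$
lies in total degrees at most zero. Hence every term with $m>0$ and
$m-j\geq0$ survives.

For $q\geq1$, these are all the terms of total degree $q$. For $q=0$,
there is also the term in position $(0,0)$. It contributes the image of
$H^0(D_0)$, which is the image of $\Omega_R^p$ by Step~1. This is the
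subspace divided out in the definition of $C^{p,0}$. Both formulas follow.
\end{proof}

\subsection{The choice of complex}

\begin{proof}[Proof of Theorem~\ref{thm:variables}]
Let $e$ be the transcendence degree of $F$, and put $m=r+e+1\geq2$. Let
$g:S^m\to S^m$ have degree two, and choose a finite simplicial complex
$\Delta$ homotopy equivalent to its mapping torus. For
$\lambda\in\Q^\times$, let $\LL_\lambda$ be the rank one local system pulled
back from the circle whose Wang sequence is
\[
 \cdots\to H^i(\Delta,\LL_\lambda)\to H^i(S^m,\Q)
 \xrightarrow{\ \lambda g^*-1\ }H^i(S^m,\Q)\to\cdots.
\]
Take $\LL=\LL_{1/2}$, so that $\LL^{\otimes j}=\LL_{2^{-j}}$. For this
power, the displayed map is multiplication by $2^{-j}-1$ in degree zero
and by $2^{1-j}-1$ in degree $m$. Therefore $\LL^{\otimes j}$ is acyclic
for $j\geq2$, and $H^i(\Delta,\LL)\ne0$ exactly for $i=m,m+1$.

Put $R_0=R(\Delta,\LL)$. By Proposition~\ref{prop:arrangement},
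$C^{p,q}(R_0)\ne0$ exactly when $p\in\{0,1\}$ and $q\in\{m-1,m\}$. Thus
\[
 T_n(R_0)=0\quad(3-m\leq n\leq1),\qquad T_{2-m}(R_0)\neq0.
\]
Since $3-m=2-e-r$, Lemma~\ref{lem:variables}(ii), applied to $r$ and to
$r+1$, shows that $R=R_0\otimes_\Q F$ has the required property.
\end{proof}

\section{Boundary cases and examples}

\subsection{Boundary cases}

\emph{The ground field.}
Let $R$ be the ring \eqref{eq:segre}. By \eqref{eq:kunneth}, $R_F$ remains
a counterexample when $F$ is algebraic over $\Q$. For $F=\Q(u)$, the summand
$T_0(R)\otimes\Omega_F^1$ already makes $NK_1(R_F)$ nonzero.

\emph{Curves.}
No finitely generated $\Q$-algebra $R$ of dimension at most one is a
counterexample in degree one. Suppose that $NK_1(R)=0$. Then $R$ is
reduced, since a nonzero nilpotent $\varepsilon$ gives the unit
$1+\varepsilon t$. Mayer--Vietoris for the normalization $\widetilde R$
shows that $H^0(\DB^1)=\Omega^1_{\widetilde R}$ and $T_0(R)=R^+/R$, where
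$R^+$ is the seminormalization. As $C^{1,0}(R)=0$, the cotangent space at
each geometric point surjects onto the direct sum of the cotangent spaces
at its preimages in the normalization. That sum is the cotangent space of
$R^+$. The finite map $R\to R^+$ is therefore onto. Hence $T_0(R)=0$, and
$N^2K_1(R)=0$ by Lemma~\ref{lem:variables}.

\subsection{Threefolds of small degree}

For smooth $Y$ we have $I=P$ and $\dim M_i=h_i$. For a quadric with one
node, $J$ is generated by four variables, so $I=J$. Together with
Proposition~\ref{prop:segre}, this gives Table~\ref{tab:examples}.

\begin{table}[ht]
\centering
\caption{The multiplicities of $t\,\Q[t]$ in $NK_1(R_f)$ and $NK_0(R_f)$.}
\label{tab:examples}
\begin{tabular}{lccc}
\toprule
$Y$ & nodes & $a(f)$ & $b(f)$\\
\midrule
smooth quadric & $0$ & $1$ & $0$\\
nodal quadric & $1$ & $0$ & $0$\\
smooth cubic & $0$ & $26$ & $1$\\
Segre cubic & $10$ & $0$ & $1$\\
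smooth quartic & $0$ & $192$ & $21$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{A worked example in dimension two}

Let $\Delta$ be the six-vertex triangulation of the real projective plane.
Its ten triangles are the images of $123$ and $235$ under the powers of
the cycle $(2\,3\,4\,5\,6)$. Let $\LL$ have transport $-1$ along the edges
$24,25,35,36,46$ and transport $1$ along the others. This is the
orientation system. The arrangement consists of the two planes
\[
 \{x_1+x_2+x_3=0\}\subset\A^{\{1,2,3\}},\qquad
 \{x_2+x_3-x_5=0\}\subset\A^{\{2,3,5\}}
\]
and their images under the same permutations.

The only nonzero cohomology of $\LL$ is $H^2(\Delta,\LL)=\Q$. The system
$\LL^{\otimes2}$ is constant and has cohomology only in degree zero. For
$R=R(\Delta,\LL)$, Proposition~\ref{prop:arrangement} gives
\begin{align*}
 T_1(R)&=H^1(\Delta,\LL)\oplus H^2(\Delta,\Q)=0,\\
 T_0(R)&=H^1(\Delta,\LL)\oplus H^2(\Delta,\LL)=\Q.
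\end{align*}
This union of ten planes in $\A^6_\Q$ therefore has $NK_1=0$ and
$N^2K_1\neq0$. By the discussion of curves, its dimension is the least
possible for a finitely generated $\Q$-algebra.

\end{document}
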